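# A Short Proof of the Implicit Function Theorem for Maps from Topological Vector Spaces to Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Glöckner's implicit function theorems for maps from topological vector spaces over valued fields to Banach spaces. The difference quotients of the fixed point of a family of contractions are the fixed points of another such family, which is also defined at step size zero. Continuous dependence of fixed points on parameters therefore implies $C^k$-dependence.

## Introduction

Let $\mathbb K$ be a valued field, $Z$ a topological $\mathbb K$-vector space and $E$ a Banach space over $\mathbb K$. Consider a map $f\colon P\times U\to E$, where $P\subseteq Z$ and $U\subseteq E$ are open, whose partial differential in the second variable is invertible at $(p,x)$. We prove that the equation $f(q,y)=f(p,x)$ has a locally unique solution $y=\beta(q)$, with the following regularity ($k\in\mathbb N\cup\{\infty\}$):

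| $\mathbb K$ | $Z$ | $E$ | $f$ | $\beta$ |
|---|---|---|---|---|
| arbitrary | arbitrary | Banach | $C^k$, $k\ge2$ | $C^k$ |
| complete | arbitrary | $\dim E<\infty$ | $C^k$ | $C^k$ |
| arbitrary | normed | Banach | $SC^k$ | $SC^k$ |
| $\mathbb R$ or $\mathbb C$ | arbitrary | Banach | analytic | analytic |

These four rows contain the eleven rows of the table in Glöckner's paper [5]. Theorem 4.1 also gives the finer conclusions of [5] on local inverses with parameters and on images of balls.

The theorems of [5], which were inspired by Hiltunen [9], are proved there by three different methods. The real case is reduced to the classical inverse function theorem. The $SC^k$-case is an induction alternating between inverse and implicit functions. The ultrametric case is reduced to the $SC^k$-case by testing with smooth maps on $\mathbb K^{k+1}$, which requires $Z$ to be metrizable.

The closest earlier work is Glöckner's sequel [6], to which the improvements over [5] in our table are due. It derives the implicit function theorem from the $C^k$-dependence of fixed points on parameters [6, Thm. 4.7], and we keep this strategy. The same route is taken in [7] and, for locally convex spaces, in the recent book [8, Prop. 2.3.27 and Thm. 2.3.34]. The main technical step of that approach is the case $k=1$. There the difference quotient of the fixed point is expanded into a series built from the Picard iterates, and the series is shown to converge locally uniformly. Higher orders follow by induction.[^1]

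Our point is that the case $k=1$ needs no proof of its own. Suppose that $\lambda(q)=g(q,\lambda(q))$, where $g$ is a contraction in its second variable. For $t\ne0$, the quotient $w=\frac1t(\lambda(q+tu)-\lambda(q))$ solves
$$w=g^{[1]}\big((q,\lambda(q)),(u,w),t\big),$$
where $g^{[1]}$ is the extended difference quotient map of $g$. The right-hand side is a contraction in $w$ with the same constant, also when $t=0$. Its fixed point is therefore continuous in $(q,u,t)$, and this is the definition of $\lambda$ being $C^1$. The induction can thus start at $k=0$, where the assertion is a single inequality. No series has to be estimated, and operator-valued derivatives are not used. We also obtain the contraction property directly from the $C^2$-hypothesis, without the gauges and Lipschitz differentiable maps of [6].

Several ingredients are known. Equations of the displayed kind are used in [5, 7.8] and in the induction of [6], once the $C^1$-property has been established. What we add is their use to establish it. Obtaining a candidate for the derivative from a linearized fixed point equation is classical (see, e.g., [11, Thm. 5.2]). Arora, Browne and Daners [1, §7] reduce first-order differentiability of fixed points to a question of continuity, for parameters in real or complex Banach spaces, by means of slope functions. The rescaling in Lemma 2.1 adapts a device from [5, La. 3.5], and the estimates for balls come from the usual Newton argument, as in [5, La. 6.1].

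Section 1 fixes the setting. Section 2 provides the Lipschitz estimate, Section 3 treats fixed points, and Section 4 contains the main theorem. No result of [5]–[8] is used in the proofs.

[^1]: This account of the inner structure of the proof in [6], and the reference to its induction below, are from memory. The paper [6] also covers Lipschitz differentiable maps and non-open parameter sets, which do not occur in [5] and are not treated here.

## 1 Differential calculus over valued fields

Throughout, $\mathbb K$ is a field with a non-trivial absolute value, not necessarily complete. Topological vector spaces are Hausdorff, and products of normed spaces carry the maximum norm. Open and closed balls are written $B_r(x)$ and $\overline B_r(x)$.

**Definition 1.1** ([2]) Let $X$ and $F$ be topological $\mathbb K$-vector spaces and let $U\subseteq X$ be open. Then
$$U^{[1]}:=\{(x,y,t)\in U\times X\times\mathbb K: x+ty\in U\}$$
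is open in $X^{[1]}=X\times X\times\mathbb K$. A map $h\colon U\to F$ is $C^0$ if it is continuous. It is $C^1$ if, in addition, there is a continuous map $h^{[1]}\colon U^{[1]}\to F$ with
$$h(x+ty)-h(x)=t\,h^{[1]}(x,y,t).\tag{1}$$
It is $C^k$, for $k\geq 2$, if it is $C^1$ and $h^{[1]}$ is $C^{k-1}$. It is $C^\infty$ if it is $C^k$ for all $k$.

**1.2** We use two basic facts about these maps. If $h$ is $C^1$, then $h'(x):=h^{[1]}(x,\bullet,0)$ is continuous and linear [2, Prop. 2.2]. Compositions of $C^k$-maps are $C^k$ [2, Prop. 3.1 and 4.5], and for $k\geq1$
$$(g\circ h)^{[1]}(x,y,t)=g^{[1]}\big(h(x),h^{[1]}(x,y,t),t\big).\tag{2}$$

**Definition 1.3** Let $X$ and $F$ be normed. A map $h\colon U\to F$ is *strictly differentiable*, or $SC^1$, if for each $x\in U$ there is a continuous linear map $L_x\colon X\to F$ with
$$h(z)-h(y)-L_x(z-y)=o(\|z-y\|)\quad\text{as }(y,z)\to(x,x).\tag{3}$$
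Such a map is $C^1$, by the next lemma. For $k\geq2$, we say that $h$ is $SC^k$ if it is $SC^1$ and $h^{[1]}$ is $SC^{k-1}$. Equivalently, $h$, $h^{[1]}$, $h^{[2]}:=(h^{[1]})^{[1]},\dots,h^{[k-1]}$ are all strictly differentiable, as in [5]. The map is $SC^\infty$ if it is $SC^k$ for all $k$.

It is immediate that the classes $C^k$ and $SC^k$ decrease as $k$ grows, contain the continuous affine maps, and are stable under restriction to open sets and under forming tuples. The following two facts are routine (cf. [5, La. 3.2 and Prop. 5.5]); we include their proofs.

**Lemma 1.4** (a) *Every $SC^1$-map $h$ is $C^1$, with $h'(x)=L_x$.*

(b) *Compositions of $SC^k$-maps are $SC^k$.*

**Proof.** (a) By (3), $h$ is locally Lipschitz. Define $h^{[1]}$ by (1) for $t\ne0$; it is continuous there. Put $h^{[1]}(x,y,0):=L_xy$. By (3), this is the limit of $h^{[1]}(x,y,t)$ as $t\to0$. Given $x_0\in U$ and $\varepsilon>0$, (3) provides $\delta>0$ such that
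$$\|h^{[1]}(x,y,t)-L_{x_0}y\|\le\varepsilon\|y\|\quad\text{whenever }x,\ x+ty\in B_\delta(x_0)\text{ and }t\neq0.$$
Letting $t\to0$ gives the same estimate for $t=0$. Hence $h^{[1]}$ is continuous at each point $(x_0,y_0,0)$.

(b) If $g$ and $h$ are $SC^1$, then $h(z)-h(y)=O(\|z-y\|)$ as $(y,z)\to(x,x)$. Two applications of (3) give
$$g(h(z))-g(h(y))=g'(h(x))\,h'(x)(z-y)+o(\|z-y\|).$$
For $k\ge2$, the assertion follows by induction from (2). $\square$

**1.5** A map from an open subset of a complex topological vector space to a complex Banach space is *complex analytic* if it is continuous and is locally the pointwise sum of a series of continuous homogeneous polynomials [3]. This holds if and only if it is $C^\infty$ over $\mathbb C$ [2, Prop. 7.7].

A map between the corresponding real spaces is *real analytic* if it extends to a complex analytic map, with values in the complexified range, on an open neighbourhood of its domain in the complexification. Restricting the extension and its difference quotient maps to real arguments shows that it is $C^\infty$ over $\mathbb R$.

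## 2 A Lipschitz Estimate

The hypotheses in the table serve to make the equation a small Lipschitz perturbation of a linear one. For a map $h$ of two variables, we write $h_q:=h(q,\bullet)$.

**Lemma 2.1** *Let $Z$ be a topological vector space, $X$ and $F$ normed spaces, $\Omega\subseteq Z\times X$ open and $h\colon\Omega\to F$ a map. Assume one of the following:*

(i) *$h$ is $C^2$;*

(ii) *$h$ is $C^1$, $\mathbb K$ is complete and $\dim X<\infty$;*

(iii) *$Z$ is normed and $h$ is $SC^1$.*

*Let $(p,x)\in\Omega$, $A:=h_p'(x)$ and $\varepsilon>0$. Then $(p,x)$ has an open neighbourhood $Q\times B_r(x)\subseteq\Omega$ such that*
$$\|h_q(z)-h_q(y)-A(z-y)\|\le\varepsilon\|z-y\|\quad\text{for all }q\in Q,\ y,z\in B_r(x).\tag{4}$$

**Proof.** Case (iii) is a special case of (3). In the other cases we subtract $(q,y)\mapsto Ay$ from $h$, and so assume that $A=0$. For $\xi=(q,y,t)$, put $H(\xi,w):=h^{[1]}((q,y),(0,w),t)$. With $\xi_0:=(p,x,0)$, the domain of $H$ is an open set containing $\{\xi_0\}\times X$, and
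$$h_q(y+tw)-h_q(y)=t\,H((q,y,t),w),\qquad H(\xi_0,\bullet)=0.\tag{5}$$

(i) Here $H$ is $C^1$, and $H^{[1]}$ vanishes at $((\xi_0,0),(0,0),0)$. So there are $\delta>0$ and a zero-neighbourhood $N\subseteq Z\times X\times\mathbb K$ such that $H^{[1]}((\xi_0,w),(\eta,0),s)$ is defined and has norm at most $1$ whenever $\|w\|\le\delta$, $\eta\in N$ and $|s|\le\delta$. For these values, (1) and (5) yield
$$\|H(\xi_0+s\eta,w)\|\le|s|.\tag{6}$$
Fix $\rho,s\in\mathbb K^\times$ with $|\rho|<1$ and $|s|\le\min\{\delta,\varepsilon|\rho|\delta\}$. Given $y\ne z$, write $z-y=tw$, where $t$ is an integer power of $\rho$ and $|\rho|\delta<\|w\|\le\delta$. Then $|t|<\|z-y\|/(|\rho|\delta)$. If $(q,y,z)$ is close enough to $(p,x,x)$, the point $(q,y,t)$ therefore lies in the neighbourhood $\xi_0+sN$ of $\xi_0$. By (5) and (6),
$$\|h_q(z)-h_q(y)\|\le|t|\,|s|\le\varepsilon\|z-y\|.$$

(ii) Choose a basis $e_1,\dots,e_n$ of $X$. Write $z-y=\sum_i t_ie_i$ and $y_i:=y+\sum_{j<i}t_je_j$. All norms on a finite-dimensional space over a complete valued field are equivalent [4, Ch. I, §2, no. 3], so $\sum_i|t_i|\le C\|z-y\|$ for a constant $C$. For $(q,y,z)$ near $(p,x,x)$, (5) gives
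$$h_q(z)-h_q(y)=\sum_{i=1}^n t_i\,H((q,y_i,t_i),e_i).$$
As $(q,y,z)\to(p,x,x)$, each factor $H((q,y_i,t_i),e_i)$ tends to $H(\xi_0,e_i)=0$. This proves (4). $\square$

**Corollary 2.2** *A $C^{k+1}$-map $h$ between open subsets of normed spaces is $SC^k$. If $\mathbb K$ is complete and the domain is finite-dimensional, it suffices that $h$ be $C^k$.*

**Proof.** Apply Lemma 2.1 with $Z=\{0\}$ to $h^{[j]}$ for each $j<k$, where $h^{[0]}:=h$. $\square$

## 3 Fixed Points with Parameters

This section contains the main step.

**Theorem 3.1** *Let $Z$ be a topological vector space, $E$ a Banach space, $\Omega\subseteq Z\times E$ open and $0\le\kappa<1$. Suppose that $g\colon\Omega\to E$ satisfies*
$$\|g(q,z)-g(q,y)\|\le\kappa\|z-y\|\quad\text{whenever }(q,y),(q,z)\in\Omega.\tag{7}$$
*Let $D\subseteq Z$ be open, and let $\lambda\colon D\to E$ be any map such that $(q,\lambda(q))\in\Omega$ and $g(q,\lambda(q))=\lambda(q)$ for all $q\in D$.*

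(a) *If $g$ is $C^k$, where $k\in\mathbb N_0\cup\{\infty\}$, then $\lambda$ is $C^k$.*

(b) *If $Z$ is normed and $g$ is $SC^k$, where $k\in\mathbb N\cup\{\infty\}$, then $\lambda$ is $SC^k$.*

**Proof.** If $q\in D$ and $(q,y)\in\Omega$, then $\|\lambda(q)-y\|\le\kappa\|\lambda(q)-y\|+\|g(q,y)-y\|$ by (7). Thus
$$(1-\kappa)\|\lambda(q)-y\|\le\|g(q,y)-y\|.\tag{8}$$
We may assume that $k$ is finite. We argue by induction on $k$, for all $Z,\Omega,g,D,\lambda$ at once.

(a) *The case $k=0$.* Fix $q_0\in D$ and take $y=\lambda(q_0)$ in (8), which is allowed for $q$ near $q_0$. The right-hand side tends to $0$ as $q\to q_0$. So $\lambda$ is continuous.

*Induction step.* Let $k\ge1$. By the induction hypothesis, $\lambda$ is $C^{k-1}$. Hence the set
$$\Omega_1:=\{((q,u,t),w)\in D^{[1]}\times E:(q+tu,\lambda(q)+tw)\in\Omega\}$$
is open in $Z^{[1]}\times E$, and
$$G\colon\Omega_1\to E,\qquad G((q,u,t),w):=g^{[1]}\big((q,\lambda(q)),(u,w),t\big)$$
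is $C^{k-1}$. For $t\ne0$ we have
$$G((q,u,t),w)=\tfrac1t\big(g(q+tu,\lambda(q)+tw)-\lambda(q)\big).$$
This formula shows that $G((q,u,t),\bullet)$ is $\kappa$-Lipschitz on its domain, and that it is defined at, and fixes, the point
$$\Lambda(q,u,t):=\tfrac1t\big(\lambda(q+tu)-\lambda(q)\big).$$
The map $G((q,u,0),\bullet)$ is defined on all of $E$. It is $\kappa$-Lipschitz as well, as we see by letting $t\to0$ in the estimate for two given points. By Banach's fixed point theorem it has a fixed point, which we call $\Lambda(q,u,0)$.

Now $G$ and $\Lambda\colon D^{[1]}\to E$ satisfy the hypotheses of the theorem, with $k-1$ in place of $k$. So $\Lambda$ is $C^{k-1}$, and in particular continuous. Thus $\lambda$ is $C^1$ with $\lambda^{[1]}=\Lambda$, and hence $\lambda$ is $C^k$.

(b) Let $k=1$. By (a) and Lemma 1.4 (a), $\lambda$ is $C^1$. Fix $q_0\in D$, and put $L:=\lambda'(q_0)$ and $M:=g'(q_0,\lambda(q_0))$. The Chain Rule gives $Lu=M(u,Lu)$ for all $u\in Z$. For $q$ near $q_0$ and small $u$, apply (8) at the parameter $q+u$, with $y=\lambda(q)+Lu$:
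$$(1-\kappa)\|\lambda(q+u)-\lambda(q)-Lu\|\le\|g(q+u,\lambda(q)+Lu)-g(q,\lambda(q))-M(u,Lu)\|.$$
Since $g$ is strictly differentiable, the right-hand side is $o(\|u\|)$ as $(q,u)\to(q_0,0)$. So $\lambda$ is $SC^1$.

For $k\ge2$, repeat the induction step of (a). The space $Z^{[1]}$ is normed, $\lambda$ is $SC^{k-1}$ by induction, and $G$ is $SC^{k-1}$ by Lemma 1.4 (b). Hence $\lambda^{[1]}=\Lambda$ is $SC^{k-1}$, and $\lambda$ is $SC^k$. $\square$

## 4 The Implicit Function Theorem

As in [5], we state the result as an inverse function theorem with parameters. The space $Z$ need not be locally convex, so in the analytic case we call a map $(q,y)\mapsto(q,h(q,y))$ analytic if $h$ is.

**Theorem 4.1 (Implicit Function Theorem)** *Let $Z$ be a topological vector space and $E$ a Banach space over the valued field $\mathbb K$. Let $P\subseteq Z$ and $U\subseteq E$ be open, and let $k\in\mathbb N\cup\{\infty\}$. Let $f\colon P\times U\to E$ be of class $\mathcal C$, in one of the following situations:*

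(i) *$\mathcal C=C^k$ and $k\ge2$;*

(ii) *$\mathcal C=C^k$, $\mathbb K$ is complete and $\dim E<\infty$;*

(iii) *$\mathcal C=SC^k$ and $Z$ is normed;*

(iv) *$\mathbb K\in\{\mathbb R,\mathbb C\}$ and $\mathcal C$ is the class of $\mathbb K$-analytic maps.*

*Let $(p,x)\in P\times U$ be a point with $A:=f_p'(x)\in\mathrm{GL}(E)$, and let $0<a<1<b$. Then there are an open neighbourhood $Q\subseteq P$ of $p$ and a ball $B=B_r(x)\subseteq U$ with the following properties.*

(a) *For each $q\in Q$, the map $\phi_q:=f_q|_B$ is a $\mathcal C$-diffeomorphism onto an open subset of $E$.*

(b) *If $q\in Q$, $y\in B$ and $0<s\le r-\|y-x\|$, then*
$$f_q(y)+A.B_{as}(0)\subseteq f_q(B_s(y))\subseteq f_q(y)+A.B_{bs}(0).$$

(c) *The map $\theta(q,y):=(q,f(q,y))$ is a $\mathcal C$-diffeomorphism of $Q\times B$ onto an open set $W\subseteq Z\times E$. Its inverse is $(q,v)\mapsto(q,\psi(q,v))$, where $\psi(q,v):=\phi_q^{-1}(v)$ is of class $\mathcal C$.*

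(d) *$W$ contains $Q\times(f(p,x)+A.B_\delta(0))$, where $\delta:=ar/2$.*

(e) *If the norm of $E$ is ultrametric, then each $A^{-1}\circ\phi_q$ is isometric, $W=Q\times(f(p,x)+A.B_r(0))$, and*
$$f_q(B_s(y))=f_q(y)+A.B_s(0)\quad\text{for all }q\in Q,\ y\in B,\ 0<s\le r.$$

*In particular, $\beta(q):=\psi(q,f(p,x))$ is the only solution $y\in B$ of $f(q,y)=f(p,x)$, and $\beta\colon Q\to B$ is of class $\mathcal C$.*

**Proof.** In situation (iv), $f$ is $C^\infty$ by **1.5**. We first treat it under (i), and return to analyticity at the end.

*The contraction.* Put $\kappa:=\min\{1-a,b-1\}$. Lemma 2.1, applied to $A^{-1}\circ f$, provides $Q$ and $B=B_r(x)$ such that
$$\|A^{-1}(f_q(z)-f_q(y))-(z-y)\|\le\kappa\|z-y\|\quad\text{for }q\in Q,\ y,z\in B.\tag{9}$$
After shrinking $Q$, we also have
$$\|A^{-1}(f_q(x)-f_p(x))\|<\delta\quad\text{for }q\in Q.\tag{10}$$
By (9), the map
$$g\colon(Q\times E)\times B\to E,\qquad g((q,v),z):=z+A^{-1}(v-f_q(z))$$
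is $\kappa$-Lipschitz in $z$. Its fixed points are the solutions of $f_q(z)=v$. Also by (9),
$$a\|z-y\|\le\|A^{-1}(f_q(z)-f_q(y))\|\le b\|z-y\|.$$
So $\phi_q$ is injective, and the second inclusion in (b) holds.

*Images of balls.* Let $q,y,s$ be as in (b), and let $v\in E$ satisfy $c:=\|A^{-1}(v-f_q(y))\|<as$. For $z\in B$,
$$\|g((q,v),z)-y\|\le\kappa\|z-y\|+c.\tag{11}$$
Since $\kappa+a\le1$, the contraction $g((q,v),\bullet)$ maps the closed ball $\overline B_{c/a}(y)\subseteq B_s(y)\subseteq B$ into itself. It therefore has a fixed point there, and (b) is proved. Taking $y=x$ and $s=r$ in (b) and using (10), we obtain (d) for $W:=\theta(Q\times B)$.

By (b), $W$ is the union over $y\in B$ of the open sets
$$\{(q,v)\in Q\times E:\|A^{-1}(v-f_q(y))\|<a(r-\|y-x\|)\}.$$
So $W$ is open, and so are its slices $f_q(B)$.

*Differentiability.* The map $\psi\colon W\to B$ satisfies $g((q,v),\psi(q,v))=\psi(q,v)$. By Theorem 3.1, with parameter space $Z\times E$, it is $C^k$ in situations (i) and (ii), and $SC^k$ in situation (iii). The same then holds for $\theta^{-1}$, for $\phi_q^{-1}=\psi(q,\bullet)$ and for $\beta$. This proves (a), (c) and the final assertion in these situations.

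*The ultrametric case.* As $\kappa<1$, (9) and the ultrametric inequality show that $A^{-1}\circ\phi_q$ is isometric. For $y\in B$ and $0<s\le r$ we have $B_s(y)\subseteq B$, and hence $f_q(B_s(y))\subseteq f_q(y)+A.B_s(0)$.

For the reverse inclusion, let $c:=\|A^{-1}(v-f_q(y))\|<s$. The sum in (11) can now be replaced by a maximum. So $g((q,v),\bullet)$ maps $\overline B_c(y)\subseteq B_s(y)$ into itself and has a fixed point there, as required.

In particular, $f_q(B)=f_q(x)+A.B_r(0)$. This set equals $f_p(x)+A.B_r(0)$ by (10), because $B_r(0)$ is an additive group. Thus (e) holds.

*The analytic case.* If $\mathbb K=\mathbb C$, then $\psi$ is $C^\infty$ over $\mathbb C$ by (i), and hence complex analytic by **1.5**.

If $\mathbb K=\mathbb R$, let $\tilde f$ be a complex analytic extension of $f$, restricted to a product neighbourhood of $(p,x)$ in $Z_{\mathbb C}\times E_{\mathbb C}$. Give $E_{\mathbb C}$ any complex norm defining its topology. The partial differential $\tilde f_p'(x)$ is the complex linear extension of $A$, so it is invertible. The complex case provides $\tilde Q$, $\tilde B$, an open set $\tilde W$ and a complex analytic map $\tilde\psi\colon\tilde W\to\tilde B$.

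Now carry out the real construction above, after shrinking $P$ and $U$ so that $P\subseteq\tilde Q$ and $U\subseteq\tilde B$. For $(q,y)\in Q\times B$ we then have $\theta(q,y)\in\tilde W$ and $\tilde\psi(\theta(q,y))=y$. Thus $W\subseteq\tilde W$ and $\psi=\tilde\psi|_W$, so $\psi$ is real analytic.

In both cases $\phi_q^{-1}$ and $\beta$ are analytic, being partial maps of $\psi$. $\square$

**Remark 4.2** The main theorems of [5] are obtained as follows. Where [5] assumes that $f$ is $C^{k+1}$, we use (i) with $k+1$ in place of $k$.

(a) Theorem 2.3 of [5] follows from (i), (ii) and (iv). In the real case it also asserts that $\phi_q$ and $\phi_q^{-1}$ are $k$ times continuously Fréchet differentiable. This holds for every $C^k$-map between open subsets of finite-dimensional real spaces, and for every $C^{k+1}$-map between open subsets of real Banach spaces ([2, Prop. 7.4] and [10, Cor. 2.7.2 and p. 110]). The same standard fact is quoted in [5].

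(b) Theorem 7.4 of [5] follows from (iii), and the inverse function theorem [5, Thm. 7.3] is the case $Z=\{0\}$. Completeness of $\mathbb K$ and of $Z$ is not needed.

(c) Theorem 8.1 and Remark 8.2 of [5] follow from (i) and (ii), without metrizability of $Z$. The maps $\phi_q$ are $SC^k$-diffeomorphisms, as asserted there, by Corollary 2.2 applied to $\phi_q$ and $\phi_q^{-1}$.

The stronger assertions (a)′–(c)′ of [5] for ultrametric Banach spaces are contained in parts (a), (c) and (e) of Theorem 4.1.
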